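# Randomly Driven Conformal Field Theories with General Deformations: Two Lyapunov Exponents and Heating without Entanglement Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study (1+1)-dimensional conformal field theories (CFTs) driven by independent, identically distributed smooth deformations of the Hamiltonian. Wen, Gu, Vishwanath and Fan solved the single-wavelength case with Furstenberg's theorem and left general deformations open. We determine the leading growth of energy and entanglement for every bounded ensemble, including the exceptional ones. The single Lyapunov exponent splits in two. The random circle maps govern the entanglement, and their inverses govern the energy. Linear entanglement growth also requires at least two quasiparticle sinks. In a heating phase with one sink, the energy grows exponentially while the entropy of every interval converges in law. If the ensemble contains a uniform step of incommensurate duration, the number of sinks equals the order of its translation symmetry. Mixing coprime wavenumbers, however rarely, then stops the growth of entanglement. We also give an exact criterion for vanishing exponents and an exactly solvable driving.

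## 1 Introduction

A CFT driven by spatially deformed Hamiltonians is one of the few many-body systems whose heating can be followed exactly [1, 2]. On a circle of length $2\pi$, the driving Hamiltonians are

$$H=\int_0^{2\pi}\frac{dx}{2\pi}\left(f(x)T(x)+\bar f(x)\bar T(x)\right),\tag{1}$$

where $f,\bar f$ are smooth and real. The system starts in the ground state of the uniform Hamiltonian $H_0$. Each step moves chiral operators by a circle diffeomorphism, the flow of $f\partial_x$.

For a single wavenumber $q$, called an $\mathrm{SL}_2$ deformation, these maps are lifts of Möbius maps. Wen, Gu, Vishwanath and Fan [3] classified the random drivings of this kind. For $q\ge2$, apart from exceptional points, the energy grows exponentially and the entropy of a unit cell grows linearly, with a slope fixed by a matrix Lyapunov exponent $\lambda_L$. They asked what happens for general deformations, and whether exceptional points survive. This paper answers both questions.

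General deformations have been treated for periodic driving [4, 5], while the later work on aperiodic driving in [6, 7] stays within $\mathrm{SL}_2$. The closest physical results concern Gaussian white noise on the infinite line [8, 9]. In particular, Christopoulos, Le Doussal, Bernard and De Luca [9] found stationary distributions of local observables together with an exponentially growing mean energy density. Our one-sink phase is the counterpart of this behavior on a circle.

Much is known about random circle maps themselves: local contraction, finiteness of the number of repelling points, and synchronization [10–13]. We claim no novelty for these facts, and we prove the versions needed here for completeness. The main new results are the growth laws in Theorems 1.3 and 1.4.

### 1.1 Random drivings and the invariance principle

We treat one chirality. The other contributes additively, with its own maps.

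A *driving* is a probability measure $\mu$ with compact support in $\mathrm{Diff}^\infty_+(S^1)$. This includes every finite ensemble. Let $g_1,g_2,\dots$ be independent with law $\mu$, and put $h_j=g_j^{-1}$. After $n$ steps, operators have moved by $F_n=g_1\circ\cdots\circ g_n$. We use two random walks,

$$\Phi_n=g_n\circ\cdots\circ g_1,\qquad G_n=F_n^{-1}=h_n\circ\cdots\circ h_1 .$$

For each fixed $n$, the maps $\Phi_n$ and $F_n$ have the same law.

A probability measure $\nu$ on $S^1$ is *stationary* for $\Phi_n$ if $\mathbb E\,g_*\nu=\nu$. Its contraction rate is

$$\chi(\nu)=-\mathbb E\int\log g'\,d\nu .$$

The same definitions with $h$ in place of $g$ apply to $G_n$. The two Lyapunov exponents are

$$\gamma_+=\max_{\nu\text{ stationary for }\Phi_n}\chi(\nu),\qquad\gamma_-=\max_{\nu\text{ stationary for }G_n}\chi(\nu).\tag{2}$$

The maxima are attained at ergodic measures. For $\mathrm{SL}_2$ drivings, $\gamma_+=\gamma_-=2\lambda_L$.

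We call $\nu$ *invariant* if every map in $\operatorname{supp}\mu$ preserves it. A driving is *exceptional* if it has an invariant probability measure. For $\mathrm{SL}_2$ drivings, this is equivalent to the failure of Furstenberg's criteria. The following known result replaces Furstenberg's theorem.

**Theorem 1.1 (invariance principle [14]; see [11, Sec. 3]).** *An ergodic stationary measure with $\chi(\nu)\le0$ is invariant.*

The phases also depend on an integer. Define

$$W=\Big\{x:\sum_n\Phi_n'(x)<\infty\Big\},\qquad\Xi=S^1\setminus W,\qquad N=|\Xi| .\tag{3}$$

The set $W$ is open, and $N\in\{1,2,\dots,\infty\}$ is almost surely constant (Appendix A). We call the points of $\Xi$ *sinks*, because energy can accumulate only there. We write $x\sim y$ if $x$ and $y$ lie in the same component of $W$.

### 1.2 Summary of main results

Let $R_\theta$ denote rotation by $\theta$, and let Möb be the Möbius group ($q=1$), which fixes the vacuum. Call a driving *dephased* if either of the following holds:

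- its support contains an irrational rotation, that is, a step of $H_0$ with incommensurate duration;
- its support is invariant under $g\mapsto g\circ R_\theta$ for all $\theta$.

**Theorem 1.2 (phase diagram).**

(a) *Always $\gamma_\pm\ge0$. A non-exceptional driving has $\gamma_\pm>0$ and $N<\infty$.*

(b) *One has $\gamma_-=0$ if and only if every stationary measure of $G_n$ is invariant and $\mathbb E\sum_{z\in O}\log g'(z)\le0$ for every finite orbit $O$. The same holds for $\gamma_+$ with $g$ and $h$ exchanged.*

(c) *A dephased driving that does not consist only of rotations is non-exceptional. It has $N=q$, where $q$ is the order of the group of rotations commuting with all maps in $\operatorname{supp}\mu$.*

Let $\Delta S_A(n)$ and $\Delta E(n)$ be the changes after $n$ steps in the entropy of $A=[x,y]$ and in the total energy.

**Theorem 1.3 (entanglement).**

(a) *For almost every $A$, and for every $A$ if the driving is non-exceptional, the limit $\Lambda(z)=-\lim\frac1n\log\Phi_n'(z)\ge0$ exists almost surely at $z=x,y$, and*

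$$\frac{\Delta S_A(n)}n\longrightarrow\frac c{12}\big(\Lambda(x)+\Lambda(y)\big)\mathbf 1_{x\not\sim y}\quad\text{in law}.$$

*The means converge as well. The limiting mean is positive on a set of intervals of positive measure if and only if $\gamma_+>0$ and $N\ge2$.*

(b) *Suppose the driving is non-exceptional and $N=1$. Then $\Delta S_A(n)$ converges in law for every $A$. Its mean is bounded and converges exponentially fast, uniformly in $A$. Almost surely $\Delta S_A(n)=O(\log n)$.*

(c) *In the setting of Theorem 1.2(c), let $q\ge2$ and $2\pi/q\le|A|\le2\pi-2\pi/q$. Then $\Delta S_A(n)/n\to c\gamma_+/6$ almost surely.*

**Theorem 1.4 (energy).** *For every driving not supported in Möb,*

$$\lim_{n\to\infty}\frac1n\log\big(1+\Delta E(n)\big)=\gamma_-\ \text{ almost surely},\qquad\lim_{n\to\infty}\frac1n\log\big(1+\mathbb E\,\Delta E(n)\big)=\log\rho .$$

*Here $\rho$ is the spectral radius on $C(S^1)$ of $\mathcal Lu(y)=\mathbb E\big[u(h(y))/h'(y)\big]$.*

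| Driving | Typical energy | Mean entanglement |
|---|---|---|
| Supported in Möb | constant | constant |
| Otherwise non-exceptional, $N=1$ | exponential, rate $\gamma_-$ | saturates for every $A$ |
| Otherwise non-exceptional, $N\ge2$ | exponential, rate $\gamma_-$ | linear for suitable $A$ |
| Otherwise exceptional | rate $\gamma_-\ge0$ | linear iff $\gamma_+>0$ and $N\ge2$ |

Section 2 proves these theorems and constructs exceptional points. Section 3 solves an example exactly. Appendix A contains the probabilistic lemmas.

## 2 Randomly driven CFTs

### 2.1 Preliminaries

Write $s_a(y)=|\sin\frac{y-a}2|$ and $\tau_F=1-F'^2-2\{F,x\}$, where $\{F,x\}$ is the Schwarzian derivative. The energy density above the vacuum is $\frac c{48\pi}\tau_{F_n}$. The standard CFT formulas [4, 5] read

$$\Delta E(n)=\frac c{48\pi}\mathcal E(F_n),\qquad\mathcal E(F)=\int_0^{2\pi}\tau_F\,dx,\tag{4}$$

$$\Delta S_A(n)=\frac c{12}D(F_n;x,y),\qquad D(F;x,y)=\log\frac{s_{F(x)}(F(y))^2}{F'(x)F'(y)\,s_x(y)^2}.\tag{5}$$

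The only other physical input is $\mathcal E\ge0$, which says that the vacuum is the ground state (see [15]). Both $\tau_F$ and $D$ vanish on Möb.

The chain rule $\tau_{F\circ\varphi}=\varphi'^2\,\tau_F\circ\varphi+\tau_\varphi$ gives

$$\mathcal E(F\circ\varphi)=\int\frac{\tau_F(y)}{(\varphi^{-1})'(y)}\,dy+\mathcal E(\varphi).\tag{6}$$

It also gives $\tau_{\Phi_n}=\sum_{j<n}\Phi_j'^2\,\tau_{g_{j+1}}\circ\Phi_j$. This sum converges on $W$, which explains the name "sink".

Put $x_j=\Phi_j(x)$ and $y_j=\Phi_j(y)$, and let $d$ be the distance on the circle. Then

$$D_n:=D(\Phi_n;x,y)=\sum_{j<n}D(g_{j+1};x_j,y_j),\qquad|D(g;x,y)|\le C\,d(x,y).\tag{7}$$

The bound holds because $D(g;\cdot,\cdot)$ is smooth and vanishes on the diagonal. Throughout, $C$ denotes constants depending only on the driving.

We often use Lévy's zero-one law: the probability of an event given the first $n$ steps tends almost surely to its indicator. In particular, an event is null if these conditional probabilities stay below a constant less than one.

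### 2.2 Phase diagram

*Proof of Theorem 1.2(a).* This follows from Theorem 1.1 and Lemmas A.2 and A.4.

*Proof of (b).* Suppose $\gamma_-=0$. By Theorem 1.1, all ergodic stationary measures of $G_n$ are invariant, and hence all its stationary measures are. The uniform measure on a finite orbit $O$ has $\chi=|O|^{-1}\mathbb E\sum_{z\in O}\log g'(z)$, which must be nonpositive.

Conversely, assume both conditions and let $\nu$ be ergodic with $\chi(\nu)>0$. By Birkhoff's theorem and Lemma A.1, $G_n$ shrinks some interval of positive $\nu$-mass to zero length. Since $\nu$ is invariant, it has an atom. The atoms of maximal mass form a finite invariant set, so by ergodicity $\nu$ is uniform on a finite orbit. This contradicts the second condition.

*Proof of (c).* This is a version of Antonov's theorem [10]. We use the familiar device of contractible arcs (see [16]).

Let $\mathcal G$ be the uniform closure of the semigroup generated by $\operatorname{supp}\mu$. Dephasing gives $\mathcal GR_\theta\subset\mathcal G$ for all $\theta$. An invariant measure would therefore be Lebesgue measure, and all the maps would be rotations. So the driving is non-exceptional. The commuting rotations form a proper closed subgroup, so $q$ is finite.

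Call an arc $J$ *contractible* if $\inf_{\varphi\in\mathcal G}|\varphi J|=0$. This property depends only on $|J|$. Let $\ell$ be the supremum of the contractible lengths. Lemma A.4 gives $\ell>0$, and the symmetry gives $\ell\le2\pi/q$.

If $|J|>\ell$, then $gJ$ is not contractible, so $|gJ|\ge\ell$. Hence $g(x+\ell)-g(x)\ge\ell$ for all $x$. The left side has mean $\ell$, so equality holds. Thus $R_\ell$ commutes with the driving, and $\ell=2\pi/q$.

Choose finitely many arcs of length $3\pi/2q$ such that every arc of length at most $\pi/q$ lies in one of them. Each can be made arbitrarily short with positive probability. By (A.1), every arc of length at most $\pi/q$ then lies in $W$ with probability at least some $\eta>0$.

The set $\Xi$ is $\mathbb Z_q$-invariant, so $q$ divides $N$. Suppose $N\ge2q$. Then for some rational $x<y<x+2\pi/q$, both $[x,y]$ and $[y,x+2\pi/q]$ meet $\Xi$ with positive probability. However, one of their images under $\Phi_n$ has length at most $\pi/q$. The conditional probability of this event is therefore at most $1-\eta$, so it is null. Hence $N=q$. ∎

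**Example.** Take an incommensurate step of $H_0$ together with $\mathrm{SL}_2$ steps of wavenumbers $q_1,\dots,q_m$, none of them a rotation. The $i$-th step has $g'=|\alpha e^{iq_ix}+\beta|^{-2}$ with $\alpha\beta\ne0$, so its symmetry is exactly $\mathbb Z_{q_i}$. Therefore

$$N=\gcd(q_1,\dots,q_m).$$

With wavenumber 2 alone, the half-system entropy grows linearly, as in [3]. Add a step of wavenumber 3 with any positive probability, and the mean entropy of every interval stays bounded. The energy still grows exponentially.

### 2.3 Entanglement entropy growth

Since $F_n$ and $\Phi_n$ have the same law, statements in law can be proved for $D_n$.

*Proof of Theorem 1.3(a).* The limits $\Lambda$ exist by Lemma A.5. If $x\sim y$, then $\sum_jd(x_j,y_j)<\infty$, and $D_n$ converges by (7).

If $x\not\sim y$, we claim that $d(x_n,y_n)\ge e^{-o(n)}$. There are two cases.

- If $\Lambda(x)>0$, then $\sum_{j\ge n}\Phi_j'(x)/\Phi_n'(x)=e^{o(n)}$. By Lemma A.1, an interval of radius $e^{-o(n)}$ around $x_n$ lies in $\Phi_n(W)$. It cannot contain $y_n$.
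- If $\Lambda(x)=0$, then $\sum_{j<n}\Phi_j'(x)=e^{o(n)}$. By Lemma A.1, $\Phi_n$ has bounded distortion on an interval of radius $e^{-o(n)}$ around $x$, which we choose to exclude $y$. Its image contains an interval of radius $e^{-o(n)}$ around $x_n$ and excludes $y_n$.

By (5), $D_n/n\to(\Lambda(x)+\Lambda(y))\mathbf 1_{x\not\sim y}$ almost surely. The means converge because $|D_n|\le Cn$.

The limit vanishes for almost every $A$ if $\gamma_+=0$ or $N=1$. Otherwise, an ergodic maximizer in (2) almost surely gives a component of $W$ on which $\Lambda=\gamma_+>0$. Its complement is an arc of positive length, since $N\ge2$. Fubini's theorem finishes the proof.

*Proof of (b).* We use a standard contraction-on-average argument (compare [11, 12]). By Lemmas A.2 and A.4, there are $t\in(0,1]$ and $m$ with $\sup_x\mathbb E\,\Phi_m'(x)^t\le\frac14$. Choose $\delta$ so small that $\Phi_m'$ varies by at most a factor 2 on intervals of length $\delta$. Put

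$$\zeta=\min(d,\delta)^t,\qquad Q\zeta(x,y)=\mathbb E\,\zeta(x_m,y_m).$$

Then $Q\zeta\le\zeta/2$ where $d\le\delta$, and $Q\zeta\le\zeta$ everywhere.

As $N=1$, any fixed $x,y$ almost surely satisfy $x\sim y$. So the continuous functions $Q^k\zeta$ decrease pointwise to zero. By Dini's theorem, $Q^k\zeta\le\delta^t/2$ for some $k$. Hence $Q^k\zeta\le\zeta/2$ everywhere, and for some $\kappa>0$,

$$\sup_{x,y}\mathbb E\,d(x_n,y_n)\le Ce^{-\kappa n}.$$

By (7), $D_n$ has a limit $D_\infty$, with $\mathbb E|D_n-D_\infty|\le Ce^{-\kappa n}$ uniformly in $A$.

Splitting the sum (7) at time $j$ also gives $\mathbb P(|D_n|>Cj+1)\le Ce^{-\kappa j}$, uniformly in $n$. The same bound holds for $D(F_n;x,y)$. Take $j=\lceil2\kappa^{-1}\log n\rceil$ and apply Borel–Cantelli.

*Proof of (c).* Since $\mathcal GR_\theta\subset\mathcal G$, every orbit is dense. A random walk of circle homeomorphisms with all orbits dense has a unique stationary measure [11, Sec. 2.2]. Lemma A.2 and Borel–Cantelli then give $\frac1n\log F_n'(z)\to-\gamma_+$ almost surely, for each $z$. The symmetry gives $s_{F_n(x)}(F_n(y))\ge\sin(\pi/q)$. Substitute both facts in (5). ∎

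### 2.4 Energy growth

The difficulty is the lower bound. The terms of $\tau_F$ cancel exactly for Möbius maps, however large $F'$ is. We must show that no other driving sustains this cancellation.

For a diffeomorphism $G$, put $\psi_G=(G')^{-1/2}$. Then

$$\psi_{G\circ\varphi}=\frac{\psi_G\circ\varphi}{\sqrt{\varphi'}}.\tag{8}$$

Let $\psi=\psi_{F^{-1}}$, so that $F'=\psi^2\circ F$. Using $\int\{F,x\}\,dx=-\frac12\int(F''/F')^2dx$ and substituting $y=F(x)$, we obtain

$$\mathcal E(F)=2\pi+\int(4\psi'^2-\psi^2)\,dy,\qquad\int\psi^{-2}dy=2\pi .\tag{9}$$

#### 2.4.1 Profiles of low energy

**Lemma 2.1.** *For every $F$ there are $a\in S^1$ and $b\ge0$ with*

$$\|\psi-b\,s_a\|_\infty^2\le C\big(\mathcal E(F)+\|\psi\|_\infty\big).$$

*Proof.* Let $a$ minimize $\psi$. By (9), $\psi(a)\le1\le\|\psi\|_\infty$. On $[a,a+2\pi]$, expand

$$w=\psi-\psi(a)=\sum_{k\ge1}b_k\sin\frac{k(y-a)}2 .$$

Here $b_1\ge0$ because $w\ge0$. Since $\psi^2-w^2\le2\|\psi\|_\infty$, equation (9) gives

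$$\pi\sum_{k\ge2}(k^2-1)b_k^2=\int(4w'^2-w^2)\,dy\le\mathcal E(F)+4\pi\|\psi\|_\infty .$$

Cauchy–Schwarz gives $\big(\sum_{k\ge2}|b_k|\big)^2\le\frac34\sum_{k\ge2}(k^2-1)b_k^2$. Take $b=b_1$. ∎

**Lemma 2.2.** *If $s_a\circ\varphi/\sqrt{\varphi'}=b\,s_{a'}$ for some $a,a'$ and $b>0$, then $\varphi\in$ Möb.*

*Proof.* Comparing zeros gives $\varphi(a')=a$. Integrating $\varphi'/(s_a\circ\varphi)^2=b^{-2}s_{a'}^{-2}$ gives

$$\cot\frac{\varphi(y)-a}2=b^{-2}\cot\frac{y-a'}2+\text{const}.$$

So $\varphi$ is affine in projective coordinates. ∎

#### 2.4.2 The almost sure rate

Write $G_{k,n}=h_n\circ\cdots\circ h_{k+1}$. Iterating (6) gives

$$\mathcal E(F_n)=\sum_{k=1}^n\int\frac{\tau_{g_k}(y)}{G_{k,n}'(y)}\,dy .\tag{10}$$

Lemma A.3 now yields $\mathcal E(F_n)\le e^{\gamma_-n+o(n)}$. This settles the case $\gamma_-=0$, so assume $\gamma_->0$.

For $\varphi\in\mathrm{Diff}^\infty_+(S^1)$, let $B_\varphi$ be the event that, for some $a$,

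$$\frac{\psi_{G_n\circ\varphi}(z)}{\psi_{G_n\circ\varphi}(z')}\longrightarrow\frac{s_a(z)}{s_a(z')}\quad\text{in Lebesgue measure on }S^1\times S^1 .$$

This says that the profile becomes that of a Möbius map. The convergence of such derivative ratios along contracted intervals is standard; see, for example, [17].

*Step 1: $B_{\rm id}$ is null.* Put $p(\varphi)=\mathbb P(B_\varphi)$. Then

$$p(\varphi)=\mathbb E\,p(h\circ\varphi),\qquad p(G_n)=\mathbb P(B_{\rm id}\mid h_1,\dots,h_n).$$

Suppose that $\alpha=p(\mathrm{id})>0$. By (8) and Lemma 2.2, $B_\varphi$ and $B_{\rm id}$ are disjoint unless $\varphi\in$ Möb. Thus $p(\varphi)\le1-\alpha$ outside Möb.

By hypothesis, $\beta=\mathbb P(h\notin\text{Möb})>0$. For $\varphi\in$ Möb, the identity $p(\varphi)=\mathbb E\,p(h\circ\varphi)$ gives $p(\varphi)\le1-\alpha\beta$. Hence $p\le1-\alpha\beta$ everywhere. Lévy's law forces $\alpha=0$, a contradiction.

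*Step 2: cancellation implies $B_{\rm id}$.* Write $\psi_n=\psi_{G_n}$, and take an ergodic stationary measure $\nu$ of $G_n$ with $\chi(\nu)=\gamma_-$. For almost every sequence and $\nu$-almost every $y$, Birkhoff's theorem and Lemma A.3 give

$$\psi_n(y)^2=e^{\gamma_-n+o(n)},\qquad\|\psi_n\|_\infty=o\big(\psi_n(y)^2\big).\tag{11}$$

In particular, $\sum_nG_n'(y)<\infty$. By Lemma A.1, the functions $u_n=\psi_n/\psi_n(y)$ are uniformly bounded on an interval $I$ around $y$.

Suppose $\mathcal E(F_n)/\psi_n(y)^2\to0$ along a subsequence. By Lemma 2.1 and (11), $\|u_n-b_ns_{a_n}\|_\infty\to0$ along it, for suitable $a_n$ and $b_n$. The $b_n$ are bounded, because $\sup_Is_a$ is bounded below uniformly in $a$. Along a further subsequence, $u_n\to b\,s_a$ uniformly on $S^1$, with $b\,s_a(y)=1$.

We now upgrade this to convergence of the full sequence away from $a$. Let $J\subset S^1\setminus\{a\}$ be a compact interval containing $y$. Along the subsequence, $G_n'=G_n'(y)u_n^{-2}\le C_JG_n'(y)$ on $J$. Consequently,

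$$|G_nJ|\sum_{j\ge n}\frac{G_j'(y)}{G_n'(y)}\le2\pi C_J\sum_{j\ge n}G_j'(y)\longrightarrow0 .$$

Apply Lemma A.1 to the interval $G_nJ$, with the walk restarted at a large such time $n$. It shows that $\sum_jG_j'<\infty$ on $J$. The full sequence $u_n$ therefore converges uniformly on $J$, and its limit must be $b\,s_a$. Since $J$ was arbitrary, $B_{\rm id}$ occurs.

The two steps give $\liminf\mathcal E(F_n)/\psi_n(y)^2>0$ almost surely. With (11), this proves the first limit in Theorem 1.4. ∎

#### 2.4.3 The averaged rate

Put $\bar{\mathcal E}_n=\mathbb E\,\mathcal E(F_n)$. Independence gives $\mathcal L^n1=\mathbb E[1/G_n']$. As $\mathcal L$ is positive, $\rho=\lim\|\mathcal L^n1\|_\infty^{1/n}$, and Jensen's inequality gives $\rho\ge1$. The upper bound follows from (10), since $\bar{\mathcal E}_n\le C\sum_{k<n}\|\mathcal L^k1\|_\infty$.

For the lower bound, choose a compact set $\mathcal K\subset\operatorname{supp}\mu\setminus\text{Möb}$ with $\mu(\mathcal K)>0$. We claim that

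$$\|F'\|_\infty\le C\big(1+\mathcal E(F)+\mathcal E(g\circ F)\big)\quad\text{for all }F\text{ and all }g\in\mathcal K.\tag{12}$$

If not, there are maps $F^{(j)}$ and $g^{(j)}\to g\in\mathcal K$ for which the bracket is $o(\|F^{(j)\prime}\|_\infty)$. Let $\psi^{(j)}$ be the profile of $F^{(j)}$ in (9). Then $\|\psi^{(j)}\|_\infty^2=\|F^{(j)\prime}\|_\infty\to\infty$.

By Lemma 2.1, $\psi^{(j)}/\|\psi^{(j)}\|_\infty\to s_a$ along a subsequence. By (8), the profile of $g^{(j)}\circ F^{(j)}$, with the same normalization, tends to $s_a\circ h/\sqrt{h'}$, where $h=g^{-1}$. Lemma 2.1 shows that this limit also has the form $b\,s_{a'}$. Lemma 2.2 then gives $g\in$ Möb, a contradiction.

Averaging (12) yields

$$\|\mathcal L^n1\|_\infty\le\mathbb E\|F_n'\|_\infty\le C\big(1+\bar{\mathcal E}_n+\bar{\mathcal E}_{n+1}\big).\tag{13}$$

It remains to compare consecutive times. Every smooth positive function $v$ is a positive multiple of $1/(\varphi^{-1})'$ for some $\varphi$. So (6) and $\mathcal E\ge0$ give $\int v\,\tau_F\ge-C_v$ for all $F$. This is the quantum energy inequality of [15].

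Take $v=\mathbb E[1/h']-\eta$, with $\eta>0$ small enough that $v>0$. Applying (6) to $F_{n+1}=F_n\circ g_{n+1}$ gives $\bar{\mathcal E}_{n+1}\ge\eta\bar{\mathcal E}_n-C$. Together with (13), this gives $\rho^n\le C(1+\bar{\mathcal E}_{n+1})$ and completes the proof of Theorem 1.4. ∎

### 2.5 Exceptional points

A footnote in the discussion of [3] suggests seeking exceptional points among pairs of general deformations whose stable and unstable fixed points are interchanged. We can locate them exactly.

Let $f_A$ and $f_B$ vanish only at $z_1$ and $z_2$, with simple zeros, and have opposite signs elsewhere. Apply their flows for fixed positive times, each with positive probability. Put $m_i=\mathbb E\log g'(z_i)$.

**Proposition 2.3.** *For this driving, $\gamma_-=0$ if and only if $\max(m_1,m_2)=0$. In that case $\rho>1$.*

*Proof.* For the walk $G_n$, we have $\chi(\delta_{z_i})=m_i$. Every other ergodic stationary measure is carried by one of the two open arcs and is not invariant.

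If $\max m_i>0$, then $\gamma_->0$. If $\max m_i<0$, the maximum $\gamma_-\ge0$ is attained on an open arc, and it is positive by Theorem 1.1.

Now let $m_1=0\ge m_2$, and set $z_1=0$. We show that the arc $(0,z_2)$ carries no stationary probability measure. The other arc is treated in the same way. For $V_0(x)=-\log x+\sqrt x$,

$$\mathbb E\,V_0(h(x))-V_0(x)=\big(\mathbb E\sqrt{h'(0)}-1\big)\sqrt x+O(x).$$

The coefficient is positive by the strict Jensen inequality. So for large $M$, the function $V=\max(V_0,M)$ satisfies $\mathbb E\,V\circ h\ge V$ on the arc, strictly near $0$.

The increments $V\circ h-V$ are bounded. Truncating $V$ and using dominated convergence shows that they have mean zero under any stationary probability measure. Such a measure must therefore vanish near $0$. But one of the two inverse maps drives every point of the arc to $0$, so the support would accumulate there. This is a contradiction, and hence $\gamma_-=0$.

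Finally, $\mathcal L^n1(0)=(\mathbb E\,g'(0))^n$, and $\mathbb E\,g'(0)>1$ by Jensen's inequality. ∎

At these points the typical energy is subexponential. The averaged energy still grows exponentially, unless the driving is supported in Möb.

Möbius maps force $m_1=-m_2$, but general deformations allow $m_1=0>m_2$. Then $\gamma_+\ge-m_2>0=\gamma_-$. Lifting this driving to the double cover preserves $\gamma_\pm$ and makes $N\ge2$. By Theorems 1.3 and 1.4, the lifted driving has *linear entanglement growth with almost surely subexponential energy*. No $\mathrm{SL}_2$ driving behaves this way.

## 3 An exactly solvable driving

Let $g=g_0\circ R_\theta$, with $g_0$ fixed and $\theta$ uniform. Each step is a fixed deformation followed by uniform evolution for a random time. This driving is dephased. Write $\langle\cdot\rangle$ for the average over the circle.

We have $\mathbb E\log g'(x)=\langle\log g_0'\rangle$ for every $x$. The only stationary measure of $G_n$ is Lebesgue measure, and $\mathcal Lu=\langle u\rangle/(g_0^{-1})'$ has rank one. Therefore

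$$\gamma_+=-\langle\log g_0'\rangle,\qquad\gamma_-=\langle g_0'\log g_0'\rangle,\qquad\rho=\langle g_0'^2\rangle .$$

The two exponents are the two relative entropies between the densities $1$ and $g_0'$.

Take $g_0(x)=x+\frac\epsilon q\sin qx$ with $0<\epsilon<1$, which can be generated by a time-dependent $f$ within one step. Put $\sigma=\sqrt{1-\epsilon^2}$. The expansion

$$\log(1+\epsilon\cos x)=\log\frac{1+\sigma}2+\frac{2(1-\sigma)}\epsilon\cos x+\text{higher harmonics}$$

gives

$$\gamma_+=\log\frac2{1+\sigma},\qquad\gamma_-=1-\sigma-\gamma_+,\qquad\rho=1+\frac{\epsilon^2}2 .$$

For $q=1$, the energy grows exponentially and the entropy saturates. For $q\ge2$, the rates defined in [3] are $\lambda_S=\gamma_+/2$ and $\lambda_E=\frac12\log\rho$. As $\epsilon\to1$,

$$2\lambda_S\to\log2,\qquad2\lambda_E\to\log\tfrac32,\qquad\gamma_-\to1-\log2 .$$

So the inequality $\lambda_E\ge\lambda_S$, proved in [3] for the $\mathrm{SL}_2$ heating phase, fails for general deformations.

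## 4 Conclusion and discussion

For general deformations, the leading growth of energy and entanglement is determined by separate data. The typical energy depends on the inverse walk. The entanglement depends on the direct walk and on whether sinks separate the endpoints of the interval. Either quantity can grow at its full rate, exponential or linear, while the other does not.

1. *Robust linear growth.* Translation symmetry is not the only source of several sinks. Suppose every map sends each of two disjoint closed arcs into its own interior. Points in different arcs then never merge, so $N\ge2$. This condition survives small perturbations.

2. *Subleading growth.* At exceptional points we have determined only the exponential rate of the energy and the linear rate of the entropy. We have not extended the $\sqrt n$ law of [3] to general deformations.

3. *Lattice systems.* All results concern the continuum formulas (4) and (5). A lattice model should follow them only until excitations reach its cutoff.

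## Appendix A: Basics of random circle maps

Except for Lemma A.3, the lemmas are stated for $\Phi_n$, and they apply equally to $G_n$. They are variants of known results [11–13].

Let $K$ bound $|\log g'|$ and $|g''/g'|$ for all maps in $\operatorname{supp}\mu$ and their inverses. Note that $\Phi_n(W)$ is the set (3) built from $g_{n+1},g_{n+2},\dots$. It has the law of $W$ and is independent of the first $n$ steps.

**Lemma A.1 (distortion).** *Let $J\ni y$ be an interval and $n\le\infty$. If $eK|J|\sum_{j<n}\Phi_j'(y)\le1$, then*

$$e^{-1}\le\Phi_j'(z)/\Phi_j'(y)\le e\quad\text{for all }z\in J\text{ and all finite }j\le n.$$

*Hence $W$ is open. On each compact interval $J\subset W$, we have $\sum_j|\Phi_jJ|<\infty$, and $\log\Phi_j'(z)-\log\Phi_j'(y)$ converges uniformly for $y,z\in J$.*

*Proof.* By induction on $j$,

$$|\log\Phi_j'(z)-\log\Phi_j'(y)|\le K\sum_{i<j}|\Phi_iJ|\le eK|J|\sum_{i<j}\Phi_i'(y)\le1 .$$

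For the last claims, cover $J$ by finitely many such intervals. The increments of the logarithmic ratio are bounded by $K|\Phi_iJ|$. ∎

**Lemma A.2 (moments).** *Let $\chi_{\min}$ be the minimum of $\chi$ over stationary measures. For every $\epsilon>0$ there are $t\in(0,1]$ and $C_\epsilon$ such that, for all $x$ and $n$,*

$$\mathbb E\,\Phi_n'(x)^{-t}\le C_\epsilon e^{t(\gamma_++\epsilon)n},\qquad\mathbb E\,\Phi_n'(x)^t\le C_\epsilon e^{-t(\chi_{\min}-\epsilon)n}.$$

*Moreover, $\gamma_+\ge0$.*

*Proof.* For any points $z_m$, all limit points of $\frac1m\sum_{j<m}\mathrm{Law}(\Phi_j(z_m))$ are stationary. Therefore

$$\limsup_m\,\sup_x\frac1m\mathbb E[-\log\Phi_m'(x)]\le\gamma_+ .$$

Since $\Phi_m'$ has mean one, Jensen's inequality makes each supremum nonnegative. So $\gamma_+\ge0$.

Fix $m$ for which the supremum is at most $\gamma_++\epsilon/2$. As $|\log\Phi_m'|\le Km$, every sufficiently small $t$ gives $\sup_x\mathbb E\,\Phi_m'(x)^{-t}\le e^{t(\gamma_++\epsilon)m}$. Iterate using independence. The second bound is proved in the same way. ∎

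**Lemma A.3 (uniform growth).** *Almost surely, $\max_{0\le k\le n}\log\|1/G_{k,n}'\|_\infty\le\gamma_-n+o(n)$.*

*Proof.* We use Pliss's selection of contracting times. Fix $\epsilon>0$. Given $k$ and $y$, choose $j\in[k,n]$ maximizing $\log G_{k,j}'(y)+\epsilon j$, and put $y_*=G_{k,j}(y)$. Then

$$G_{k,j}'(y)\ge e^{-\epsilon n},\qquad G_{j,i}'(y_*)\le e^{-\epsilon(i-j)}\quad(j\le i\le n).$$

Let $Z$ be a fixed finite set with mesh $(1-e^{-\epsilon})/(eK)$. Lemma A.1 compares $y_*$ with a nearest point of $Z$ and gives

$$\frac1{G_{k,n}'(y)}\le e^{1+\epsilon n}\max_{j\le n,\ z\in Z}\frac1{G_{j,n}'(z)} .$$

By Lemma A.2 and Markov's inequality, this maximum exceeds $e^{(\gamma_-+2\epsilon)n}$ with probability $O(ne^{-t\epsilon n})$. Apply Borel–Cantelli and let $\epsilon\to0$. ∎

**Lemma A.4 (sinks).** *The number $N$ is almost surely constant and at least one. For a non-exceptional driving, $\chi_{\min}>0$ and $N<\infty$, and there is $t>0$ such that, for all $x$ and $r$,*

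$$\mathbb P\big([x-r,x+r]\not\subset W\big)\le Cr^t.\tag{A.1}$$

*Proof.* The number $N$ is invariant under the shift of the sequence, so it is almost surely constant. If $W=S^1$, Lemma A.1 would shrink the whole circle to zero length, which is impossible.

Suppose the driving is non-exceptional. The minimum of $\chi$ is attained at an ergodic measure, so $\chi_{\min}>0$ by Theorem 1.1. Lemma A.2 gives

$$\mathbb E\Big(\sum_n\Phi_n'(x)\Big)^t\le\sum_n\mathbb E\,\Phi_n'(x)^t\le C .$$

Markov's inequality and Lemma A.1 give (A.1). In particular, $W$ is almost surely dense.

Choose $k$ with $C(2\pi/k)^t<1$, and fix $k$ points. At any time, two of their images are within distance $2\pi/k$. By (A.1), the conditional probability that no two of the points are equivalent is at most $C(2\pi/k)^t$. This event is therefore null. Applying this to all rational $k$-tuples shows that $W$ has fewer than $k$ components. Since $W$ is dense, $\Xi$ is finite. ∎

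**Lemma A.5 (pointwise exponents).** *For almost every $x$, the limit $\Lambda(x)$ exists almost surely. It equals either $0$ or a positive value $\chi(\nu)$ with $\nu$ ergodic. For a non-exceptional driving, it exists and is positive almost surely for every $x$.*

*Proof.* Let $X$ be the set of positive values of $\chi$ on ergodic stationary measures. By Birkhoff's theorem and Lemma A.1, each such value occurs with positive probability at some rational point. So $X$ is countable.

Let $\Gamma_x$ be the event that $\Lambda(x)$ exists and belongs to $X$, and put $p(x)=\mathbb P(\Gamma_x)$. By Lemma A.1 and Fatou's lemma, $p$ is lower semicontinuous. The open set $U=\{p>\frac12\}$ has full measure for every ergodic $\nu$ with $\chi(\nu)>0$.

Lévy's law gives $p(x_n)\to\mathbf 1_{\Gamma_x}$. Outside $\Gamma_x$, the orbit therefore visits $U$ only finitely often. Almost surely, every limit point of the empirical measures of $(x_n)$ is stationary [18]. Outside $\Gamma_x$, such a limit point gives no mass to $U$, so it has $\chi\le0$.

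The martingale law of large numbers gives

$$\frac1n\log\Phi_n'(x)-\frac1n\sum_{j<n}\int\log g'(x_j)\,d\mu(g)\longrightarrow0 .$$

Hence $\limsup\big(-\frac1n\log\Phi_n'(x)\big)\le0$ almost surely outside $\Gamma_x$. For a non-exceptional driving, Lemmas A.2 and A.4 exclude this alternative.

For a general driving, the set $\{x:\Phi_n'(x)>n^2\}$ has length at most $2\pi/n^2$. Borel–Cantelli and Fubini give $\liminf\big(-\frac1n\log\Phi_n'(x)\big)\ge0$ almost surely, for almost every $x$. For these $x$, we have $\Lambda(x)=0$ outside $\Gamma_x$. ∎
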